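# Optimal sparsifiers for generalized linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(x)=f_1(\langle a_1,x\rangle)+\dots+f_m(\langle a_m,x\rangle)$ on $\mathbb R^n$, where each $\sqrt{f_i}$ is auto-Lipschitz and grows at least polynomially. We show that on the range $s_{\min}\le F\le s_{\max}$, the function $F$ has a $(1\pm\varepsilon)$-approximation by a reweighted sum of
$$O\Big(\frac n{\varepsilon^2}\log\Big(\frac n\varepsilon\,\frac{s_{\max}}{s_{\min}}\Big)\Big)$$
of its terms. This removes three of the four logarithmic factors from a theorem of Jambulapati, Lee, Liu and Sidford, under the same hypotheses. The fourth is necessary: we prove a matching lower bound for all sufficiently small $\varepsilon\ge n^{-O(1)}$ and every range, already for weighted Huber losses.

## 1 Introduction

The objective of a generalized linear model has the form
$$F(x)=\sum_{i=1}^m f_i(\langle a_i,x\rangle),\qquad a_i\in\mathbb R^n,\quad f_i:\mathbb R\to\mathbb R_+ .$$
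When $m\gg n$, one would like to keep only a few terms, reweighted so that the value of $F$ changes by a factor of at most $1\pm\varepsilon$.

For the homogeneous losses $f_i(z)=|z|^p$ with $p\le2$, linearly many terms are now known to suffice. The bound $O_p(n/\varepsilon^2)$ is due to Batson, Spielman and Srivastava for $p=2$ [BSS12], Reis and Rothvoss for $p=1$ [RR26], and Dai and Kosov for $1<p<2$ [DK26a]. See [SZ26, DK26b] for linear dependence on $n$ throughout $0<p<2$, and [BBC+26] for sums of seminorms.

Losses such as Huber's behave differently at different scales. Jambulapati, Lee, Liu and Sidford [JLLS24] identified a broad class of such losses for which near-linear sparsifiers exist. We determine the optimal sparsity for their class.

### 1.1 Hypotheses and results

Fix $L\ge1$ and $c,\theta>0$. As in [JLLS24], we assume that each $h=\sqrt{f_i}$ has the following properties.

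* **(P1)** ($L$-auto-Lipschitz) $|h(z)-h(z')|\le L\,h(z-z')$ for all $z,z'\in\mathbb R$.
* **(P2)** (Lower $\theta$-homogeneous) $h(\lambda z)\ge c\lambda^\theta h(z)$ for all $z\in\mathbb R$ and $\lambda\ge1$.

The losses may differ from one another, and they need not be convex, smooth, monotone or even.

**Theorem 1.1.** *Suppose each $\sqrt{f_i}$ satisfies (P1) and (P2). For all $a_1,\dots,a_m\in\mathbb R^n$, $0<\varepsilon<\frac12$ and $0<s_{\min}\le s_{\max}$, there are weights $w_i\ge0$ such that*
$$\Big|F(x)-\sum_{i=1}^m w_if_i(\langle a_i,x\rangle)\Big|\le\varepsilon F(x)\qquad\text{whenever } s_{\min}\le F(x)\le s_{\max},\tag{1.1}$$
*and*
$$|\{i:w_i>0\}|\ \lesssim_{L,c,\theta}\ \frac n{\varepsilon^2}\log\Big(\frac n\varepsilon\,\frac{s_{\max}}{s_{\min}}\Big).\tag{1.2}$$

The bound in [JLLS24, Theorem 1.1] is (1.2) multiplied by $(\log S)^3$, where $S=\frac n\varepsilon\log(2s_{\max}/s_{\min})$. To our knowledge it was the best available under (P1) and (P2). Theorem 1.1 is proved in Section 3.4.

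The Huber loss is $\operatorname{hub}(z)=z^2/2$ for $|z|\le1$ and $\operatorname{hub}(z)=|z|-\frac12$ otherwise. The square roots of its positive multiples satisfy (P1) and (P2) with $L=c=1$ and $\theta=\frac12$. In Section 4 we prove that (1.2) cannot be improved.

**Theorem 1.2.** *For every $A\ge1$ there is $c_A>0$ with the following property. If $n^{-A}\le\varepsilon\le c_A$ and $0<s_{\min}\le s_{\max}$, then there is a model on $\mathbb R^n$, with every $f_i$ a positive multiple of the Huber loss, for which any weights satisfying (1.1) have at least*
$$c_A\,\frac n{\varepsilon^2}\log\Big(\frac n\varepsilon\,\frac{s_{\max}}{s_{\min}}\Big)$$
*nonzero entries.*

### 1.2 Discussion of the bound

**The remaining logarithm.** When $1/\varepsilon$ and $s_{\max}/s_{\min}$ are polynomial in $n$, the bound drops from $O(n\varepsilon^{-2}\log^4n)$ to $\Theta(n\varepsilon^{-2}\log n)$. The factor $\log n$ is needed even when $s_{\min}=s_{\max}$. A given total loss can sit in one variable or be spread over all $n$, so a single level set of $F$ already tests the $f_i$ at about $\log n$ scales. In particular, the linear-size theorems above do not extend to this class.

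**What is not proved.** Theorem 1.1 is an existence theorem. The larger sparsifier of [JLLS24] comes with a fast sampling algorithm, and we do not give an efficient algorithm attaining (1.2). We also make no claim of optimality when $\varepsilon$ is superpolynomially small in $n$.

### 1.3 Partial coloring and Poisson superposition

Following [RR20, RR26], we repeatedly delete a constant fraction of the terms using a partial coloring. By duality, this reduces to bounding
$$\mathbb E\sum_i g_i\int f_i(\langle a_i,x\rangle)\,d\mu(x).$$
Here $g$ is Gaussian, and the measure $\mu$ may depend on $g$ but must be *flat*: each of the integrals is at most $1$.

**A single scale.** A union bound over points $x$ pays a logarithm to locate the large terms of $x$. Instead, we add up the points of a Poisson process with intensity $\mu$. Flatness makes collisions between large terms rare, so the sum retains the quantity of interest. The sum is a single vector, and at constant resolution it carries only $O(n)$ bits of information about $g$. We control the errors by chaining mutual information, a technique from [AAV18].

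**Quadratic stretches.** These estimates add up over scales when the losses grow strictly more slowly than $z^2$. If a loss is comparable to a quadratic across $K$ scales, the same energy is charged $K$ times. We therefore discount such stretches when defining the Lewis weights (Section 2). To pay for the discount, we show that $K$ quadratic scales together cost only $K^{5/12}$ times as much as one (Section 3.3).

**Related ideas.** The weights are built by the contraction argument of [CP15, JLLS24]. The averaging step in Lemma 3.6 plays the role of the symmetrization theorem of [RR26]. For $\ell_p$, the argument of [DK26a], which adapts [BKMT26], also exploits translations, by perturbing the minimizer of a random function. Energy increments across resolutions are used, in a different form, in [DK26b].

### 1.4 Preliminaries

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $L,c,\theta$. We identify $\mathbb C$ with $\mathbb R^2$, and all derivatives are real derivatives. A function or measure on $\mathbb C^n$ is *invariant* if it is preserved by multiplication by cube roots of unity. This symmetry replaces evenness, which the losses may lack.

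Throughout, $g$ is a standard Gaussian vector in $\mathbb R^m$, $\gamma$ is standard Gaussian measure, $\mathsf I$ is mutual information, and $\Lambda(z)=\log(1+|z|^2)$. We use the following known results.

**(F1)** Talagrand's transport inequality [Tal96], applied conditionally, gives for any random variable $\Xi$ a standard Gaussian $g'$ independent of $\Xi$ with $\mathbb E|g-g'|^2\le2\,\mathsf I(g;\Xi)$. Consequently, if $Z$ is a function of $\Xi$, then
$$|\mathbb E\langle g,Z\rangle|\le\big(2\,\mathsf I(g;\Xi)\,\mathbb E|Z|^2\big)^{1/2}.$$

**(F2)** Let $P_i$ be orthogonal projections and $\ell_i\ge0$, with $\sum_i\ell_iP_i=\mathrm{Id}$. If $Z$ has a bounded density and finite second moment, then its differential entropy satisfies $\mathsf h(Z)\le\sum_i\ell_i\,\mathsf h(P_iZ)$ [Bar98, CC09].

**(F3)** If $\hat X$ is $X$ plus independent Gaussian noise of covariance $s\,\mathrm{Id}$, then [GSV05]
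$$\mathbb E\big|X-\mathbb E[X\mid\hat X]\big|^2\le2s\,\mathsf I(X;\hat X)\le\mathbb E|X|^2.$$

**(F4)** If two Gaussian processes have equal means and the first has smaller increments in $L^2$, then the first has smaller expected supremum (Sudakov–Fernique; see [AT07]).

**(F5)** If $\mathcal K$ is convex, then $z\mapsto\gamma\{y:(y,z)\in\mathcal K\}$ is log-concave [Pré73].

**(F6)** There is an absolute $c_0>0$ such that, for large $d$, every closed symmetric convex $\mathcal K\subseteq\mathbb R^d$ with $\gamma(\mathcal K)\ge e^{-c_0d}$ contains a point of $[-1,1]^d$ with at least $c_0d$ coordinates in $\{\pm1\}$ [Gia97, Rot17].

## 2 Multiscale weights

We may assume that $\theta\le1$, that no term of $F$ vanishes identically, and that the $a_i$ span $\mathbb R^n$.

### 2.1 Regularizing the losses

We omit the index $i$ in this subsection. For $h=\sqrt f$, the hypotheses give $h(0)=0$ and $h(-z)\le Lh(z)$. They also give $h(\lambda z)\le h(\lceil\lambda\rceil z)/c\lesssim\lambda h(z)$ for $\lambda\ge1$. Define
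$$H(z)=\sup_{t>0}\,h(t)\min\{|z|/t,\ (|z|/t)^\theta\},\qquad z\in\mathbb C.$$
Then $H^2\asymp f$ on $\mathbb R$. On $(0,\infty)$, the ratio $H(t)/t$ is nonincreasing and $H(t)/t^\theta$ is nondecreasing. By (P1),
$$|f(z)-f(w)|\lesssim H(z-w)\,H(|z|\vee|w|).\tag{2.1}$$
In particular, $F$ is continuous and has compact sublevel sets. Put
$$T_0=\max\{|\langle a,x\rangle|:F(x)\le s_{\max}\},\qquad H^t(z)=\min\{H(z),\,|z|H(t)/t\}.$$

**Lemma 2.1 (Smoothing).** *There is an invariant $\Phi:\mathbb C\to\mathbb R$ equal to $f$ on $[-T_0,T_0]$. There are also smooth invariant functions $\Phi_t$ for $t>0$, with $\Phi_t(0)=0$ and with $\Phi_t\equiv0$ for $t>T_0$, such that*

* (a) $|\Phi_t(z)-\Phi(z)|\lesssim H(t\wedge T_0)H(z)$;
* (b) $|\nabla\Phi_t(z)|\lesssim t^{-1}H(t)H^t(z)$;
* (c) $|D^r\Phi_t(z)|\lesssim t^{-r}H(t)H(|z|\vee t)$ *for* $r=1,2,3$.

*Proof.* Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
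$$\Phi(re^{\mathrm i\vartheta})=\chi(r/T_0)\Big(\frac{f(r)+f(-r)}2+\frac{f(r)-f(-r)}2\cos3\vartheta\Big).$$
This function satisfies (2.1) for complex arguments. Indeed, for $|w|\le|z|$, the changes in the cutoff and the cosine cost at most a constant times $H(w)^2\min\{1,|z-w|/|w|\}\le H(w)H(z-w)$.

For $t\le T_0$, let $\Phi_t$ be the convolution of $\Phi$ with a radial mollifier of radius $t$, minus its value at $0$. Derivatives of the mollifier have mean zero, so (2.1) gives (c). Invariance forces $\nabla\Phi_t(0)=0$. Hence (b) follows from (c), using $r=2$ for $|z|\le t$ and $r=1$ otherwise.

For $|z|\ge t$, (a) follows from (2.1). For $|z|\le t$, it follows from (b) and $|\Phi|\lesssim H^2$. For $t>T_0$, it follows because $\Phi$ is supported in $|z|\le2T_0$. ∎

Next we locate the quadratic stretches. For $j\ge1$, choose $T_j$ with $H(T_j)/T_j=2^jH(T_0)/T_0$, for as long as such a point exists. Then $T_{j+1}\le T_j/2$. For $t\le T_0$, let $T(t)$ be the smallest $T_j\ge t$. We have
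$$H(t)/t\le2H(T(t))/T(t).\tag{2.2}$$
Define the discounted loss
$$V(t)=\sum_jH(T_j)^2\,\kappa(t/T_j),\qquad \kappa(y)=\begin{cases}y^2\big(1+\frac\theta4\log\frac1y\big)^{-13/12},&y\le1,\\ y^\theta,&y\ge1.\end{cases}$$

**Lemma 2.2.** *The function $V(t)/t^\theta$ is nondecreasing, $V(t)/t^{2+\theta/2}$ is nonincreasing, and $V\lesssim H^2$. Moreover,*
$$H(t)^2\lesssim\big(1+\log(T(t)/t)\big)^{13/12}\,V(t)\qquad(t\le T_0),\tag{2.3}$$
$$\int_0^\infty V(t)\,\Lambda(z/t)\,\frac{dt}t\lesssim H(z)^2.\tag{2.4}$$

*Proof.* The monotonicity statements hold for $\kappa$, and hence for $V$. For (2.3), keep only the term with $T_j=T(t)$ and use (2.2).

Both $\kappa(y)$ and $\int_0^\infty\kappa(t)\Lambda(y/t)\,dt/t$ are $O(\min\{y^2,y^\theta\})$. For the integral, split at $y$ and $1$. When $y\le1$, the middle range contributes $O(y^2)$ because $13/12>1$. It remains to check that, for $z>0$,
$$\sum_jH(T_j)^2\min\{(z/T_j)^2,(z/T_j)^\theta\}\lesssim H(z)^2.$$
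The terms with $T_j\ge z$ form a geometric progression of ratio $4$, and each is at most $H(z)^2$. A term with $T_j<z$ is at most $H(z)^2(T_j/z)^\theta$. ∎

### 2.2 Contractive iteration

**Lemma 2.3.** *For each $k\in\mathbb Z$ there are a matrix $A_k$, unit vectors $e_{i,k}\in\mathbb R^n$ and thresholds $t_{i,k}>0$ such that, with $\ell_{i,k}=16^{-k}V_i(t_{i,k})$,*
$$\langle a_i,x\rangle=t_{i,k}\langle e_{i,k},A_kx\rangle,\qquad\sum_i\ell_{i,k}\,e_{i,k}e_{i,k}^\top=\mathrm{Id},\qquad 2\le\frac{t_{i,k+1}}{t_{i,k}}\le16^{1/\theta}.$$

*Proof.* Let $\omega_j(y)=y-\log V_j(e^{y/2})$. Its difference quotients lie in $[-\theta/4,\,1-\theta/2]$. For $y\in\mathbb R^m$, put $M(y)=\sum_je^{-\omega_j(y_j)}a_ja_j^\top$, and consider the map
$$y\longmapsto\big(\log(16^k\,a_i^\top M(y)^{-1}a_i)\big)_{i\le m}.$$
By monotonicity of the matrix inverse, a change in $y$ changes each output coordinate by an amount between the smallest and the largest change in the $\omega_j(y_j)$. The map is thus a $(1-\theta/2)$-contraction in $\ell_\infty$. At its fixed point $y^{(k)}$, set
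$$t_{i,k}=e^{y^{(k)}_i/2},\qquad A_k=\big(16^{-k}M(y^{(k)})\big)^{1/2},\qquad e_{i,k}=A_k^{-1}a_i/t_{i,k}.$$
These are unit vectors, and the two identities hold.

Let $\Delta=y^{(k+1)}-y^{(k)}$ and $d=\log16$. Contraction gives $\|\Delta\|_\infty\le2d/\theta$. The change in $\omega_j$ is therefore at least $-d/2$ if $\Delta_j\ge0$, and it is at least $\Delta_j$ otherwise. Hence $\min_i\Delta_i\ge d+\min\{-d/2,\min_i\Delta_i\}$, which forces $\min_i\Delta_i\ge d/2$. ∎

Note that $\ell_{i,k}\le1$ and $\sum_i\ell_{i,k}=n$. Comparing each summand below with the integral over $[t_{i,k},2t_{i,k}]$ in (2.4) gives
$$\sum_{k\in\mathbb Z}16^k\sum_i\ell_{i,k}\,\Lambda\big(\langle a_i,x\rangle/t_{i,k}\big)\lesssim F(x).\tag{2.5}$$

Only logarithmically many levels $k$ matter.

**Lemma 2.4.** *There are $k_0<k_1$ with $k_1-k_0\lesssim\log(2m\,s_{\max}/s_{\min})$ such that, for every $i$,*
$$t_{i,k_1}>T_{i,0},\qquad H_i(t_{i,k_0}\wedge T_{i,0})^2\le s_{\min}/m^2.$$

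*Proof.* Suppose $|A_kx|\ge1$, and let $v=A_kx/|A_kx|$. Some $j$ has $\ell_{j,k}\langle e_{j,k},v\rangle^2\ge1/m$. Then
$$F(x)\gtrsim V_j(|\langle a_j,x\rangle|)\ge16^k\ell_{j,k}|\langle e_{j,k},v\rangle|^3\ge16^km^{-3/2}.$$
Take $16^{k_1}\asymp m^2s_{\max}$ with a large constant. Then $F(x)\le s_{\max}$ implies $|A_{k_1}x|<1$, which gives the first claim.

For the second, let $y=\min\{1,t_{i,k}/T_{i,0}\}$. We have $16^k\ge V_i(t_{i,k})\ge H_i(T_{i,0})^2y^3$ and $H_i(T_{i,0})^2\lesssim s_{\max}$. Thus
$$H_i(t_{i,k}\wedge T_{i,0})^2\le H_i(T_{i,0})^2y^{2\theta}\lesssim s_{\max}\,(16^k/s_{\max})^{2\theta/3},$$
and $k_0$ can be chosen as claimed. ∎

## 3 Gaussian width bounds

In Sections 3.1–3.3, fix unit vectors $e_i\in\mathbb R^n$ and weights $\ell_i>0$ with $\sum_i\ell_ie_ie_i^\top=\mathrm{Id}$. For $x\in\mathbb C^n$ we write $x_i=e_i^\top x\in\mathbb C$, so that $\sum_i\ell_i|x_i|^2=|x|^2$. For a family $\phi=(\phi_i)$ of functions on $\mathbb C$, we write $\phi(x)=(\phi_i(x_i))_{i\le m}$. For a random family $Z=(Z_i)$, put
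$$\mathcal G(Z)=\mathbb E\sum_ig_i\sqrt{\ell_i}\,Z_i,\qquad\|Z\|^2=\mathbb E\sum_i\ell_i|Z_i|^2.$$

**Assumption 3.1.** The *envelopes* $U_i:\mathbb C\to\mathbb R_+$ are nondecreasing functions of $|z|$, with $U_i(z)/|z|$ nonincreasing and $U_i(z)=\beta_i|z|$ for $|z|\le1$. The invariant measure $\mu$ on $\mathbb C^n$ depends measurably on $g$ and has uniformly bounded mass and support. It satisfies
$$\int U_i(x_i)^2\,d\mu\le1\quad\text{for all }i\text{ and }g,\qquad\mathbb E\int\sum_i\ell_i\Lambda(x_i)\,d\mu\le n.$$

In particular, $U_i$ is $\beta_i$-Lipschitz. The quantity to be bounded is $\mathcal W(\phi)=\mathcal G\big(\int\phi\,d\mu\big)$.

### 3.1 Information and chaining

Given $g$, let $X=X(\tau)$ be the sum of the points of a Poisson process with intensity $\tau\mu$. Then
$$\mathbb E[U_i(X_i)^2\mid g]\le2\tau,\qquad\mathbb E\sum_i\ell_i\Lambda(X_i)\le2n\tau.\tag{3.1}$$
To see this, let $\Psi$ be $U_i^2$ or $\Lambda$. By invariance, we may multiply the points by independent uniform cube roots of unity $\zeta_\nu$. Condition on their $i$th coordinates $z_\nu$, and put $r^2=\sum_\nu|z_\nu|^2$. Since $\Psi(z)\le\Psi(r)(1+|z|^2/r^2)$ and $\Psi(t)/t^2$ is nonincreasing,
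$$\mathbb E\,\Psi\Big(\sum_\nu\zeta_\nu z_\nu\Big)\le2\Psi(r)\le2\sum_\nu\Psi(z_\nu).$$
Averaging over the points proves (3.1).

Let $(B^s)_{s\ge0}$ be an independent standard Brownian motion in $\mathbb C^n$, and put $X^s=X+B^s$.

**Lemma 3.2.** *For $0<s,\tau\le1$,*
$$\mathsf I(s):=\mathsf I(X;X^s)\lesssim n\min\Big\{\log\frac2s,\ \frac\tau s+\tau\log\frac2\tau\Big\}.$$

*Proof.* Apply (F2) to the projections onto the planes $\mathbb Ce_i$. Since equality holds for $B^s$, we get $\mathsf I(s)\le\sum_i\ell_i\,\mathsf I(X_i;X_i^s)$.

For any law $Q$ on $\mathbb C$, the quantity $\mathsf I(X_i;X_i^s)$ is at most the expected relative entropy of $N(X_i/\sqrt s,\mathrm{Id})$ with respect to $Q$. For the law $Q_1$ with density proportional to $(1+|z|^2)^{-2}$, this relative entropy is $O(\log(2/s)+\Lambda(X_i))$. With (3.1), this gives the first bound.

For the second, take $Q=(1-\frac\tau2)N(0,\mathrm{Id})+\frac\tau2Q_1$. Use its first component when $|X_i|\le1$ and its second otherwise. The relative entropy is then $O\big(\tau+(\frac1s+\log\frac2\tau)\Lambda(X_i)\big)$. ∎

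The whole path $(X^{s'})_{s'\ge s}$ has information at most $\mathsf I(s)$ about $g$. Let $\Psi:\mathbb C^n\to\mathbb R^m$ be continuous with polynomial growth. Telescoping and (F1) give
$$|\mathcal G(\Psi(X))|\lesssim\sqrt{\mathsf I(s_0)}\,\|\Psi(X^{s_0})\|+\sum_{s=s_0/4,\,s_0/16,\dots}\sqrt{\mathsf I(s)}\,\|\Psi(X^s)-\Psi(X^{4s})\|.\tag{3.2}$$
This remains valid if $\Psi$ itself depends on $X^{s_0}$.

### 3.2 A single scale

**Lemma 3.3 (Superposition).** *Suppose that $\beta_i\le1$, and that the $\phi_i$ are smooth and invariant, with $\phi_i(0)=0$ and $|D^r\phi_i(z)|\le U_i(|z|\vee1)$ for $0\le r\le3$. Then $|\mathcal W(\phi)|\lesssim n$. Moreover, for $0<\tau\le1$,*
$$\big|\mathcal W(\phi)-\tau^{-1}\mathcal G(\phi(X(\tau)))\big|\lesssim n\tau^{1/6}.$$

*Proof.* Write $\mathcal W_\tau=\tau^{-1}\mathcal G(\phi(X(\tau)))$. Since $\mu$ has bounded mass and support, $\mathcal W_\tau\to\mathcal W(\phi)$ as $\tau\to0$. For $\tau=1$, (3.1) gives $\|\phi(X^1)\|\lesssim\sqrt n$ and $\|\phi(X^s)-\phi(X^{4s})\|\lesssim\sqrt{ns}$. Thus $|\mathcal W_1|\lesssim n$ by (3.2). Both claims will follow from
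$$|\mathcal W_{2\tau}-\mathcal W_\tau|\lesssim n\tau^{1/6}.\tag{3.3}$$

Let $X,X'$ be copies of $X(\tau)$ that are independent given $g$. Then $\mathcal W_{2\tau}-\mathcal W_\tau=\frac1{2\tau}\mathcal G(\Gamma(X,X'))$, where
$$\Gamma_i(z,w)=\frac13\sum_{\zeta^3=1}\phi_i(z+\zeta w)-\phi_i(z)-\phi_i(w).$$
By invariance, $\Gamma_i$ is symmetric in its two arguments, and
$$\nabla_z\Gamma_i=\frac13\sum_{\zeta^3=1}\big[\nabla\phi_i(z+\zeta w)-\nabla\phi_i(z)-\nabla\phi_i(\zeta w)+\nabla\phi_i(0)\big].$$
This mixed difference is $O\big(U_i(|z|\vee|w|\vee1)(|z|\wedge1)(|w|\wedge1)\big)$. Therefore, for $|w|\le|z|$,
$$|\nabla\Gamma_i|\lesssim U_i(z)(|w|\wedge1),\qquad|\Gamma_i|\lesssim U_i(z)(|w|\wedge1)^2.$$
The second bound follows by integrating the first from $w=0$ when $|w|\le1$, and is immediate otherwise.

Put $u_i=U_i(|X_i|\vee|X_i'|)$ and $v_i=|X_i|\wedge|X_i'|\wedge1$, so that $\beta_iv_i\le u_i$. Conditional independence and (3.1) give
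$$\|u\|^2\lesssim n\tau,\qquad\|uv\|^2\lesssim n\tau^2.$$
At any point within distance $Z$ of $(X_i,X_i')$, the bounds above yield
$$|\Gamma_i|\lesssim u_iv_i(1+Z)+u_iZ^2+Z^3,\qquad|\nabla\Gamma_i|\lesssim u_iv_i+u_iZ+Z^2.$$

Apply (3.2) to the pair $(X,X')$, with independent noises and $s_0=\tau^{2/3}$. The information at noise $s$ is at most $2\,\mathsf I(s)$. The first norm is $O(\sqrt n\,\tau)$, and the increment at $s$ has norm $O(\sqrt{ns}\,(\tau+s))$. Use $\mathsf I(s)\lesssim n\tau/s$ for $\tau\le s\le s_0$, and $\mathsf I(s)\lesssim n\log(2/s)$ for $s<\tau$. We obtain
$$|\mathcal G(\Gamma(X,X'))|\lesssim n\tau^{7/6}+\sum_{\tau\le s<s_0}n\sqrt\tau\,s+\sum_{s<\tau}n\tau\sqrt{s\log(2/s)}\lesssim n\tau^{7/6}.$$
This is (3.3). ∎

### 3.3 Quadratic stretches

**Lemma 3.4.** *Let $C,K\ge1$ and $\beta_i\le K$. Suppose that the $\phi_i$ are smooth and invariant, and that*
$$|\phi_i|\le2^{-K}U_i,\qquad|\nabla\phi_i|\le U_i,\qquad|D^r\phi_i(z)|\le2^{CK}U_i(|z|\vee1)\quad(r=2,3).$$
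*Then $|\mathcal W(\phi)|\lesssim_C nK^{5/12}$.*

*Proof.* Lemma 3.3 applies to $\phi/(K2^{CK})$ with envelopes $U_i/K$. This settles bounded $K$, so assume that $K$ is large. With $\tau=(K2^{CK})^{-6}$ and $X=X(\tau)$, the same lemma reduces the claim to
$$|\mathcal G(\phi(X))|\lesssim n\tau K^{5/12}.\tag{3.4}$$
Note that $\log(1/\tau)\asymp K$.

**Step 1: Decomposition.** Put
$$b=\lceil K^{1/6}\rceil,\qquad R=2^b,\qquad\eta_j=R^{-j},\qquad Y^j=\mathbb E[X\mid X^{\eta_j^2}]\quad(j\ge1).$$
For large $K$ we have $K^2\le R$. Lemma 3.2 and (F3) give
$$\mathsf I(\eta_j^2)\lesssim n\tau/\eta_j^2,\qquad\mathbb E|X-Y^j|^2\lesssim n\tau.\tag{3.5}$$
The sequence $(Y^j)$ is a martingale, so its increments are orthogonal. Hence
$$\sum_{j\ge2}\delta_j\lesssim1,\qquad\text{where}\quad n\tau\,\delta_j:=\mathbb E|Y^{j+3}-Y^{j-1}|^2.\tag{3.6}$$

Call an event *rare* if its probability is $O(\tau^{100})$. For each $i$ and $j$, the events
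$$\sup_{s\le\eta_j^2}|B_i^s|>R\eta_j/2\qquad\text{and}\qquad|X_i^{\eta_j^2}-Y_i^j|>R\eta_j\tag{3.7}$$
have probability $e^{-\Omega(R^2)}$, and so are rare. For the second event, use Jensen's inequality and the identity $X^{\eta_j^2}-Y^j=\mathbb E[B^{\eta_j^2}\mid X^{\eta_j^2}]$.

Let $k_*=\lceil\log_2(1/\tau)\rceil$. Take a smooth radial partition of unity $(\chi_k)_{b\le k\le k_*}$ with $|\nabla\chi_k(z)|\lesssim1/|z|$. Here $\chi_k$ is supported in $2^{-k-1}\le|z|\le2^{-k+1}$, except that the upper constraint is dropped for $k=b$ and the lower one for $k=k_*$. Since $|\phi_i(z)|\le|z|U_i(z)$, multiplying $\phi_i$ by any sum of the $\chi_k$ leaves its gradient $O(U_i)$.

The functions $\phi_i\chi_{k_*}$ are bounded by $O(K\tau^2)$ and are $O(K\tau)$-Lipschitz. By (3.2) with $s_0=\tau^2$, they contribute $O(nK^{3/2}\tau^2)=O(n\tau)$ to (3.4).

Divide the remaining indices into $O(K/b)$ blocks, where block $j\ge1$ consists of the $k<k_*$ with $jb\le k<(j+1)b$. Let $\phi^j$ be $\phi$ times the sum of the $\chi_k$ in block $j$, and let $\mathcal A_j$ be the support of that sum. Then $\mathcal A_j\subseteq\{|z|\ge\eta_{j+1}\}$, and for $j\ge2$ also $\mathcal A_j\subseteq\{|z|\le2\eta_j\}$.

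**Step 2: Replacing $X$ by conditional means.** We claim that
$$\Big|\sum_{j\ge1}\mathcal G(\phi^j(X))-\sum_{j\ge2}\mathcal G(\phi^j(Y^{j+3}))\Big|\lesssim n\tau\sqrt{K/b}.\tag{3.8}$$
Fix $j$, and write $\eta=\eta_{j+3}$, $r=R\eta$, $\hat X=X^{\eta^2}$ and $Y=Y^{j+3}$. Let $\omega_i$ be $\phi_i^j$ composed with the nearest-point projection onto the disc of radius $r$ about $\hat X_i$. For a suitable constant $C'$, put
$$w_i=C'\,U_i(\hat X_i)\,\mathbf 1\{\operatorname{dist}(\hat X_i,\mathcal A_j)\le r\}.$$
Then $\omega_i$ is $w_i$-Lipschitz and $|\omega_i|\le2^{-K}w_i$. Define $\alpha_j$ by
$$n\tau\,\alpha_j=\mathbb E\sum_i\ell_iw_i^2\big(1+|B_i^{\eta^2}|^2/\eta^2\big).$$
Outside a rare event depending only on $B$, we have $w_i\lesssim U_i(X_i)\mathbf 1\{\operatorname{dist}(X_i,\mathcal A_j)\le2r\}$. These enlarged annuli have bounded overlap as $j$ varies. In all cases, $w_i\lesssim U_i(X_i)+K|B_i^{\eta^2}|$. Since $B$ is independent of $X$, (3.1) gives $\sum_j\alpha_j\lesssim1$.

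First compare $\phi^j(X)$ with $\omega(X)$, by applying (3.2) to $\phi^j-\omega$ with $s_0=\eta^2$. The initial term is zero. The $i$th coordinate of each increment vanishes outside the first event in (3.7), and it is always at most a constant times
$$\Big(U_i(X_i)+K\sup_{s'\le\eta^2}|B_i^{s'}|\Big)\,|B_i^s-B_i^{4s}|.$$
The increment at $s$ thus has norm $O(\tau^2\sqrt{ns})$. It follows that $|\mathcal G(\phi^j(X)-\omega(X))|\lesssim n\tau^2$.

Next let $\Delta=\omega(X)-\omega(Y)$. The weights $w_i$ are functions of $\hat X$, and the conditional mean minimizes squared error. Hence
$$\|\Delta\|\le\|w\,(X-Y)\|\le\|w\,(X-\hat X)\|\le\eta\sqrt{n\tau\alpha_j}.$$
Take $g'$ from (F1) with $\Xi=\hat X$. By (3.5), replacing $g$ by $g'$ changes $\mathcal G(\Delta)$ by $O(n\tau\sqrt{\alpha_j})$.

Now condition on $\hat X$, and consider the centered Gaussian process
$$Z_v=\sum_ig_i'\sqrt{\ell_i}\,\big(\omega_i(Y_i+v_i)-\omega_i(Y_i)\big),\qquad v\in\mathbb C^n.$$
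Its increments are dominated by those of the real inner product of $v$ with $\sum_i\sqrt{\ell_i}\,w_iG_ie_i$, where the $G_i$ are independent standard Gaussians in $\mathbb C$. By (F4), for every $\lambda>0$,
$$\mathbb E\sup_v\big(\pm Z_v-\lambda|v|^2\big)\le\|w\|^2/(2\lambda).$$
Substitute $v=X-Y$, use (3.5), and optimize $\lambda$. Altogether, $|\mathcal G(\Delta)|\lesssim n\tau\sqrt{\alpha_j}$.

Finally, $\omega(Y)$ is a function of $\hat X$. For $j=1$, (F1) gives $|\mathcal G(\omega(Y))|\lesssim n\tau R^42^{-K}\lesssim n\tau$. For $j\ge2$, each coordinate of $\omega(Y)-\phi^j(Y)$ is $O(K)$ and vanishes outside a rare event. Its contribution is $O(n\tau^2)$, by (F1) and $\mathsf I(\eta^2)\lesssim nK$. Summing over $j$ and applying Cauchy–Schwarz proves (3.8).

**Step 3: Superposing the conditional means.** Fix $k$ in a block $j\ge2$, and put $\sigma=2^{-k}$, $p=\tau/\sigma^2$ and $Y=Y^{j+3}$. Define $\alpha_k'$ by
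$$np\,\alpha_k'=\sum_i\ell_i\beta_i^2\,\mathbb P(|X_i|\ge\sigma/64).$$
We have $\sum_k\beta_i^24^{-k}\mathbf 1\{|z|\ge2^{-k}/64\}\lesssim U_i(z)^2$, so (3.1) gives $\sum_k\alpha_k'\lesssim1$. We will show that
$$|\mathcal G((\phi\chi_k)(Y))|\lesssim n\tau\,b^2\sqrt{(\alpha_k'+R^{-2})(\delta_j+R^{-2})}.\tag{3.9}$$
There are $O(K)$ values of $k$, with at most $b$ in each block. By (3.6) and Cauchy–Schwarz, the right sides of (3.9) sum to $O(n\tau b^{5/2})$. Since $b^{5/2}\asymp\sqrt{K/b}\asymp K^{5/12}$, this and (3.8) will prove (3.4).

Write $(\phi_i\chi_k)(z)=\beta_i\sigma^2\psi_i(z/\sigma)$. Then $\psi_i$ is $O(1)$-bounded, is $O(1)$-Lipschitz, and vanishes for $|z|\le\frac12$.

Take $N$ copies of $(X,B)$, independent given $g$, and divide them into $M$ buckets as follows.

* If $p>R^{-40}$, take $N=M=1$.
* Otherwise take $M=R^{30}$ buckets of $\lceil R^{-40}/p\rceil$ copies each, so that $Np\asymp R^{-10}$.

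In both cases $Np\ge R^{-40}$ and $N\le1/\tau$. Let $\xi^1,\dots,\xi^N$ be the resulting copies of $Y/\sigma$, and put $\Theta_i=\beta_i\sum_\nu\psi_i(\xi_i^\nu)$. Then
$$\mathcal G((\phi\chi_k)(Y))=\sigma^2\,\mathcal G(\Theta)/N.\tag{3.10}$$

In each bucket, sum the vectors $\xi^\nu$ and add a fresh Brownian motion at time $s$. Let $\Theta_i^s$ be $\beta_i\psi_i$ evaluated at the largest, in modulus, of the $i$th coordinates of these $M$ noisy sums. We let $s$ run over the powers of $\frac14$ in $[R^{-8},(8b)^{-2}]$, and call the largest one $s_0$.

*Accuracy of the noisy sums.* Fix $i$. Call a copy *large* if $|\xi_i^\nu|\ge1/32$ and *small* otherwise, and let $N_i$ be the number of large copies. Put $q_i=N\,\mathbb E[|\xi_i^1|^2\wedge1\mid g]$, so that $\mathbb E[N_i\mid g]\lesssim q_i$. Since $|Y_i|^2\wedge\sigma^2\lesssim\Lambda(X_i)+|X_i-Y_i|^2$, (3.1) and (3.5) give
$$\mathbb E\sum_i\ell_iq_i\lesssim nNp.\tag{3.11}$$
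Consider four bad events in coordinate $i$:

1. The noise in some bucket has modulus greater than $b\sqrt s$.
2. There are at least two large copies.
3. The small copies in some bucket have a sum of modulus greater than $1/8$.
4. The small copies in the bucket of some large copy have a sum of modulus greater than $R^{-4}$.

Suppose that none occurs. A bucket with no large copy then has noisy sum of modulus at most $1/4$. A bucket with a large copy has noisy sum within $2b\sqrt s$ of that copy. Consequently,
$$|\Theta_i^s-\Theta_i|\lesssim\beta_i\,b\sqrt s\,\mathbf 1\{N_i=1\},\qquad|\Theta_i^s|\lesssim\beta_i\mathbf 1\{N_i=1\}.$$
By (3.7), the event $|X_i-Y_i|>\sigma/64$ is rare. Hence $\sum_i\ell_i\beta_i^2\,\mathbb P(N_i=1)\lesssim nNp\,(\alpha_k'+R^{-2})$.

On the bad events, both $|\Theta_i^s-\Theta_i|^2$ and $|\Theta_i^s|^2$ are $O\big(\beta_i^2(1+N_i(N_i-1))\big)$. We show that these events contribute $O(nNpR^{-10})$ to the squared norms.

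Event 1 has probability at most $Me^{-b^2/2}\le R^{-50}/K^2$, which suffices. It is the only possible bad event when $N=1$, so suppose that $M=R^{30}$.

For event 2, the conditional bound in (3.1) gives $N\beta_i^2\,\mathbb P(|X_i|\ge\sigma/64\mid g)\lesssim Np$. Together with (3.11), this yields
$$\sum_i\ell_i\beta_i^2\,\mathbb E[N_i(N_i-1)]\le\sum_i\ell_i\beta_i^2\,\mathbb E\big[\mathbb E[N_i\mid g]^2\big]\lesssim n(Np)^2+nK^2N^2\tau^{100}\lesssim nNpR^{-10}.$$

For events 3 and 4, note that the conditional-mean maps commute with multiplication by cube roots of unity. Given $g$, the variables $\xi_i^\nu\mathbf 1\{\nu\text{ is small}\}$ are therefore independent and centered. Their total variance in a bucket is at most $q_i/M$.

Bennett's inequality says that a sum of independent centered real variables, bounded by $a$ and of total variance $v$, exceeds $t$ with probability at most $(ev/(at))^{t/a}$. Apply it to real and imaginary parts, with $a=1/32$ and $t=1/16$. Event 3 then has conditional probability $O(q_i^2/M)$. By independence and Chebyshev's inequality, event 4 has conditional probability $O(R^8q_i^2/M)$. Their union thus has conditional probability
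$$O(\min\{1,R^{-22}q_i^2\})=O(R^{-11}q_i).$$
Since $\beta_i^2\le R$, (3.11) gives the required contribution.

As $R^{-10}\le sR^{-2}$, we have proved that
$$\|\Theta^s-\Theta\|^2\lesssim nNp\,b^2s\,(\alpha_k'+R^{-2}),\qquad\|\Theta^{s_0}\|^2\lesssim nNp\,b^2s_0\,(\alpha_k'+R^{-2}).\tag{3.12}$$

*Information in the noisy sums.* First reveal all $N$ copies of $X^{\eta_{j-1}^2}$. By (3.5) and $\sigma\le\eta_j$, they carry information $O(nNpR^{-2})$ about $g$. They determine the copies of $Y^{j-1}$.

The remaining signal in each bucket is a sum of copies of $(Y^{j+3}-Y^{j-1})/\sigma$. These copies are independent and centered given $g$, so the total second moment over all buckets is $nNp\,\delta_j$. Applying (F3) conditionally, the noisy sums at time $s$ carry information
$$O\big(nNp\,(\delta_j+R^{-2})/s\big)\tag{3.13}$$
about $g$.

Now telescope from $\Theta^{s_0}$ through the $O(b)$ values of $s$ to $\Theta$. The last difference is a function of the copies of $X^{\eta_{j+3}^2}$ and of independent noise. These carry information $O(nNpR^6)$, which is within (3.13) at $s=R^{-8}$. By (F1), (3.12) and (3.13), every term contributes at most
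$$O\Big(nNp\,b\sqrt{(\alpha_k'+R^{-2})(\delta_j+R^{-2})}\Big).$$
With (3.10), this proves (3.9) and the lemma. ∎

### 3.4 Sparsification analysis

We return to the notation of Section 2. Write $F_i(x)=f_i(\langle a_i,x\rangle)$ and $\Omega=\{x:s_{\min}\le F(x)\le s_{\max}\}$, and put
$$\delta^2=\frac{4n(k_1-k_0+1)}m\lesssim\frac nm\log\frac{2m\,s_{\max}}{s_{\min}}.$$
Call $i$ *light* if $\ell_{i,k}\le\delta^2$ for all $k_0\le k\le k_1$. The weights at each level sum to $n$, so at least $3m/4$ indices are light.

**Theorem 3.5.** *Let $I$ be a set of light indices, and let $\Omega'\subseteq\Omega$ be finite. Let $\mu$ be a measure on $\Omega'$, depending measurably on $g$, such that $\int F\,d\mu\le m$ and $\int F_i\,d\mu\le1$ for all $i\in I$. Then*
$$\Big|\mathbb E\sum_{i\in I}g_i\int F_i\,d\mu\Big|\lesssim\delta m.$$

*Proof.* Put
$$E_k=16^k\,\mathbb E\int\sum_{i=1}^m\ell_{i,k}\,\Lambda(\langle a_i,x\rangle/t_{i,k})\,d\mu,\qquad D_k=\frac n\delta+\delta E_k.$$
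By (2.5), $\sum_{k=k_0}^{k_1}D_k\lesssim\delta m$.

Abbreviate $\Phi_{i,t_{i,k}}$ to $\Phi_{i,k}$. By Lemmas 2.1(a) and 2.4, replacing each $f_i$ by $\Phi_{i,k_0}$ changes $\sum_{i\in I}g_iF_i(x)$ by $O(|g|F(x)/m)$ on $\Omega$. This costs $O(\sqrt m)=O(\delta m)$. Since $\Phi_{i,k_1}=0$, it remains to bound the contributions of the differences $\Phi_{i,k}-\Phi_{i,k+1}$ with $k\ge k_0$ and $t_{i,k}\le T_{i,0}$.

For such a pair $(i,k)$, let $d_{i,k}$ be the largest $d\ge0$ with $t_{i,k+d}\le T_i(t_{i,k})$. Then $k+d_{i,k}<k_1$, and $\log(T_i(t_{i,k})/t_{i,k})\lesssim1+d_{i,k}$.

*Rescaling.* Fix a level $k\in[k_0,k_1]$, drop it from $t_{i,k}$ and $\ell_{i,k}$, and put $\lambda=16^k$. Suppose we are given invariant functions $P_i$ for some of the $i\in I$, and that these indices satisfy
$$H_i(t_i)^2\lesssim K^{13/12}\lambda\ell_i.\tag{3.14}$$
For large constants $C_1\ll C_2$, set
$$U_i(z)=\frac{H_i^{t_i}(t_iz)}{C_1\delta\sqrt\lambda},\qquad\phi_i(z)=\frac{P_i(t_iz)}{C_2K^{13/24}\,\delta\lambda\sqrt{\ell_i}}.$$
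For all other indices set $U_i=\phi_i=0$. Push $\mu$ forward by $A_k$, average it over cube roots of unity, and multiply it by $\lambda\delta n/D_k$.

This factor is at most both $\lambda\delta^2$ and $\lambda n/E_k$, so Assumption 3.1 holds. Lightness and (3.14) give $\beta_i\le K$. Moreover,
$$\mathbb E\sum_ig_i\int P_i(\langle a_i,x\rangle)\,d\mu=C_2K^{13/24}D_k\,\frac{\mathcal W(\phi)}n.\tag{3.15}$$

*Pairs with $d_{i,k}\le1$.* For each $k$, take $P_i=\Phi_{i,k}-\Phi_{i,k+1}$. By (2.3), condition (3.14) holds with $K=1$. Parts (a) and (c) of Lemma 2.1 give the hypotheses of Lemma 3.3. These pairs contribute $O(\sum_kD_k)=O(\delta m)$.

*Pairs with $2K\le d_{i,k}<4K$, for $K=1,2,4,\dots$.* Choose a residue class modulo $K$ on which the numbers $D_{k'}$, for $k_0\le k'\le k_1$, sum to $O(\delta m/K)$. Assign $(i,k)$ to the unique $k'$ in this class with $K<k'-k\le2K$. Then $k'<k_1$ and $T_i(t_{i,k})=T_i(t_{i,k'})$.

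Fix $i$ and $k'$, and put $t=t_{i,k'}$. The number $k+d_{i,k}$ depends only on $T_i(t_{i,k})$, so the levels $k$ assigned to $k'$ form an interval. If it is nonempty, their differences sum to
$$P_i=\Phi_{i,t'}-\Phi_{i,t''},\qquad\text{where}\quad16^{-2K/\theta}\,t\le t'\le t''\le2^{-K}t.$$
By (2.3), condition (3.14) holds at level $k'$. By (2.2), the ratio $H_i(z)/z$ varies by a factor of at most $2$ on $[t',t]$. Lemma 2.1 therefore gives
$$t\,|\nabla P_i|\lesssim H_i(t)H_i^t,\qquad|P_i|\lesssim2^{-K}H_i(t)H_i^t,\qquad t^r|D^rP_i(z)|\le2^{O(K)}H_i(t)H_i(|z|\vee t)$$
for $r=2,3$. For the middle bound, use part (a) when $|z|\ge t''$, and integrate the gradient bound otherwise.

Thus Lemma 3.4 applies at level $k'$. By (3.15), this value of $K$ contributes at most a constant times
$$K^{13/24}\cdot K^{5/12}\cdot\frac{\delta m}K=K^{-1/24}\,\delta m.$$
These bounds are summable over powers of two. ∎

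**Lemma 3.6 (One round of deletion).** *There is an absolute $c_1>0$ such that, for large $m$, some $y\in[-1,1]^m$ has at least $c_1m$ coordinates equal to $-1$ and satisfies $|\sum_iy_iF_i|\lesssim\delta F$ on $\Omega$.*

*Proof.* By compactness, it suffices to treat a finite $\Omega'\subseteq\Omega$, with constants independent of $\Omega'$.

Let $I$ be any set of light indices. Maximize each of $\pm\sum_{i\in I}g_i\int F_i\,d\mu$ over the measures allowed in Theorem 3.5. By that theorem, linear programming duality and Markov's inequality, with probability at least $\frac12$ there are $v_0,v_i\ge0$ such that
$$\Big|\sum_{i\in I}g_iF_i\Big|\le v_0F+\sum_{i\in I}v_iF_i\ \text{ on }\Omega',\qquad mv_0+\sum_{i\in I}v_i\le C\delta m.$$

Let $\eta\le\frac14$ be a small absolute constant, and put $\delta'=C\delta/\eta$. For $z\in\mathbb R_+^m$, define the symmetric convex set
$$\mathcal K(z)=\Big\{y\in\mathbb R^m:\Big|\sum_iy_iF_i\Big|\le\delta'\Big(2F+\sum_iz_iF_i\Big)\text{ on }\Omega'\Big\}.$$
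Write $\gamma_I(\mathcal K)$ for the Gaussian measure of $\mathcal K\cap\mathbb R^I$ within $\mathbb R^I$.

On the event above, the restriction of $g$ to $I$ lies in $\mathcal K(z)$ for $z_i=\lfloor v_i/\delta'\rfloor$, and $\|z\|_1\le\eta m$. There are at most $\binom{m+\lfloor\eta m\rfloor}m\le\frac12e^{c_0m/2}$ such integer vectors. Hence some fixed $z$, supported in $I$, satisfies
$$\|z\|_1\le\eta m,\qquad\gamma_I(\mathcal K(z))\ge e^{-c_0m/2}.\tag{3.16}$$

We next average such vectors to make their entries bounded. Start with all light indices, and apply (3.16) in $m$ successive rounds. After each round, remove from $I$ every index whose running total of $z_i$ has reached $m$. At most $\eta m$ indices are removed, so the final set $I_*$ has size at least $m/2$. The average $\bar z$ of the $m$ vectors has all entries at most $2$.

By (F5) and symmetry, the central slice of a symmetric convex set has the largest Gaussian measure among parallel slices. Thus each instance of (3.16) remains true with $I_*$ in place of $I$. A second application of (F5) gives
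$$\gamma_{I_*}(\mathcal K(\bar z))\ge e^{-c_0m/2}\ge e^{-c_0|I_*|}.$$
Now (F6) provides $y\in[-1,1]^m$ with $|\sum_iy_iF_i|\le4\delta'F$ on $\Omega'$, and with at least $c_0m/2$ coordinates in $\{\pm1\}$. One of $y$ and $-y$ is as required. ∎

*Proof of Theorem 1.1.* Let $m_*$ be a large constant times the right side of (1.2). While the current sum has $m'>m_*$ terms, apply Lemma 3.6 to it on the range $[s_{\min}/2,2s_{\max}]$, and multiply its $i$th term by $1+y_i$. Positive scaling preserves (P1) and (P2).

Each round deletes a fraction at least $c_1$ of the terms and has relative error at most
$$\varepsilon(m')=C\sqrt{\frac n{m'}\log\frac{8m's_{\max}}{s_{\min}}}.$$
The function $t^{1/4}\varepsilon(t)$ is decreasing, so the errors sum to $O(\varepsilon(m_*))\le\varepsilon/2$. By induction, at every $x\in\Omega$ each intermediate sum lies within a factor $1\pm\varepsilon$ of $F(x)$. It therefore stays in the range on which the next round is accurate. The final weights satisfy (1.1) and (1.2). ∎

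## 4 A matching lower bound

For a single scale, the lower bound $\Omega(n/\varepsilon^2)$ is familiar from cut sparsification [AKW14]. We place Huber losses with many different thresholds on complete multipartite hypergraphs, and show that no threshold can substitute for the others.

*Proof of Theorem 1.2.* Constants in this proof depend only on $A$. Fix an even $k\ge4A+1$, a large constant $Q$, and a small constant $c_2$. Put
$$d=\big\lfloor(c_2/\varepsilon^2)^{1/(k-1)}\big\rfloor,\qquad N=\Big\lfloor\frac{n-1}{kd}\Big\rfloor.$$
If $c_A$ is small, then $n$ is large, $1\le d\le\sqrt n$, $Nd\gtrsim n$ and $N\gtrsim\sqrt n$.

**The model.** Form $N$ disjoint blocks of variables, each with $k$ parts of size $d$, and keep one further variable $x_0$. An *edge* $u=(u_1,\dots,u_k)$ picks one variable from each part of one block. Let $\sigma_j=Q^{3j}s_{\min}/N$, and let $j$ range over the nonnegative integers with $\sigma_j\le s_{\max}$. The number of these scales is
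$$J\gtrsim\log\Big(\frac n\varepsilon\,\frac{s_{\max}}{s_{\min}}\Big).$$
Define
$$F(x)=\operatorname{hub}(x_0)+\sum_u\sum_j\frac{\sigma_j}{6d^k}\operatorname{hub}\Big(\frac{x_{u_1}+\dots+x_{u_k}}{Q^{2j}}\Big).$$
Suppose the weights $w_0,w_{u,j}$ satisfy (1.1), and let $D$ be the reweighted sum minus $F$. Testing $x_0$ alone gives $|w_0-1|\le\varepsilon$. Using $x_0$ to raise $F$ to $s_{\min}$ when necessary, we obtain
$$|D(x)|\le2\varepsilon\max\{F(x),s_{\min}\}\qquad\text{whenever }x_0=0\text{ and }F(x)\le s_{\max}.\tag{4.1}$$

**Testing one scale.** Fix a scale $r$, and let $q=\max\{1,\lfloor s_{\min}/\sigma_r\rfloor\}\le N$. Partition the blocks into at most $2N/q$ groups, each of size at most $q$. On one group, set $x_v=Q^{2r}\xi_v/(k-1)$ with signs $\xi_v\in\{\pm1\}$. Set all other variables to zero.

Each term $(u,j)$ in this group is at most $\frac{\sigma_r}{6d^k}\cdot2Q^{-|r-j|}$. Hence $F(x)\le q\sigma_r\le s_{\max}$, and (4.1) gives $|D(x)|\le4\varepsilon q\sigma_r$.

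For independent uniform signs $\pi_1,\dots,\pi_k$, define
$$P_{rj}=\frac{\sigma_j}{\sigma_r}\,\mathbb E\Big[\pi_1\cdots\pi_k\operatorname{hub}\Big(Q^{2(r-j)}\,\frac{\pi_1+\dots+\pi_k}{k-1}\Big)\Big].$$
Then $|P_{rj}|\le2Q^{-|r-j|}$. For $j=r$, the Huber loss in this formula agrees with a quadratic except when all the signs are equal, where it is smaller by $\frac12(k-1)^{-2}$. Since $k>2$ is even, $|P_{rr}|=2^{-k}(k-1)^{-2}$.

Put $E_{u,r}=\sum_jP_{rj}(w_{u,j}-1)$. Multiply the $p$th part of every block by $\pi_p$, and average $\pi_1\cdots\pi_kD(x)$. This gives, for all signs $\xi$,
$$\Big|\sum_{u\text{ in the group}}E_{u,r}\,\xi_{u_1}\cdots\xi_{u_k}\Big|\le24\,\varepsilon qd^k.$$
Choose the signs in parts $2,\dots,k$ at random, and then those in part $1$ optimally. By iterating Khintchine's inequality, a multilinear form in $k-1$ independent sign vectors has mean absolute value at least a constant times the $\ell_2$ norm of its coefficients. Summing over the groups yields
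$$\|E_{\cdot,r}\|_*\lesssim\varepsilon Nd^k,\qquad\text{where}\quad\|y\|_*=\sum_v\Big(\sum_{u:\,u_1=v}y_u^2\Big)^{1/2}.$$

**Combining the scales.** For large $Q$, the absolute values of the off-diagonal entries in each column of $P$ sum to at most half that of the diagonal entry. By the triangle inequality,
$$\sum_j\|w_{\cdot,j}-1\|_*\lesssim\sum_r\|E_{\cdot,r}\|_*\lesssim\varepsilon Nd^kJ.$$
If $z$ of the $d^{k-1}$ weights with given $u_1$ and $j$ vanish, the corresponding summand on the left is at least $\sqrt z\ge z\,d^{-(k-1)/2}$. The fraction of vanishing weights $w_{u,j}$ is therefore
$$O(\varepsilon d^{(k-1)/2})=O(\sqrt{c_2}),$$
which is at most $\frac12$ for small $c_2$. Thus at least $\frac12Nd^kJ\gtrsim n\varepsilon^{-2}J$ weights are nonzero. ∎
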